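# A short proof that the smallest eigenvalues of 3-colorable graphs are dense below −λ\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wang proved that the smallest eigenvalues of 3-colorable graphs are dense in $(-\infty,-\lambda^*)$, where $\lambda^*\approx 2.01980$. We give a short proof that quotes no earlier result on graph eigenvalues and can be checked by hand. It also reproves Shearer's theorem on caterpillars, which the original proof uses as a black box.

## 1. Introduction

Let $A_G$ be the adjacency matrix of a graph $G$, and let $\lambda_1(G)$ be its smallest eigenvalue. Let $\rho$ be the real root of $x^3=x+1$, and put
$$\lambda^*=\rho^{1/2}+\rho^{-1/2}\approx 2.01980,\qquad \lambda'=\sqrt{2+\sqrt5}\approx 2.05817 .$$

**Theorem 1** (Jiang and Wang [6]). *For every $\lambda\ge\lambda^*$ and every $\varepsilon>0$, there is a 3-colorable graph $G$ with $\lambda_1(G)\in(-\lambda-\varepsilon,-\lambda)$.*

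**Previous work.** Hoffman [3] determined the limit points of spectral radii of graphs below $\lambda'$, one of which is $\lambda^*$. Shearer [8] proved that the spectral radii of caterpillars are dense in $[\lambda',\infty)$. Since trees are bipartite, this gives Theorem 1 for $\lambda\ge\lambda'$ (see Doob [2]). Jiang and Polyanskii [5] extended the density of smallest eigenvalues to $\lambda\ge\lambda^*$, with no bound on the chromatic number.

To my knowledge, the only earlier proof of Theorem 1 is the one in [6]. It uses:

- Shearer's theorem, a limit computed by Hoffman, and a lemma of Acharya and Jiang [1];
- two perturbation lemmas from [5] and a lexicographic minimality argument;
- a comparison lemma, verified by applying Sturm's theorem to polynomials of degrees 10 and 12;
- three seed graphs, whose ranges are shown to overlap by means of three test vectors and explicit determinants.

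**What is new.** The contribution of this note is a proof of Theorem 1 that needs none of the results or verifications in this list.

The main change is in the construction. In [6], triangles are placed along a path, and the third vertex of each triangle is a dead end. Here *both* free vertices of a triangle carry a copy of the graph built so far. With this branching, one seed suffices, and the whole range $[\lambda^*,\lambda']$ reduces to the fact that two explicit maps stretch intervals. The remaining range is handled by a short potential argument. As a byproduct, for $\lambda^*\le\lambda\le\lambda'$ the graphs have maximum degree at most 4, and each of their blocks is an edge or a triangle.

**What is borrowed.** The "load" defined below is a Schur complement. Such recursions are standard for trees [4], and Schur complements are also used in [6]. Our seed is the one behind Hoffman's limit point $\lambda^*$, which also appears in [5, 6]. The idea of attaching a line graph to it comes from [5]. Case 2 below uses Shearer's greedy choice of leaves, with the potential replacing his two-part convergence analysis (see [7] for an account of his method).

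## 2. Loads and gaps

Fix $\lambda\ge\lambda^*$, and write $\lambda=y+1/y$ with $0<y<1$. For a graph $G$, let
$$Q_G(x)=x^{\mathsf T}(A_G+\lambda I)x .$$
Say that $G$, rooted at a vertex $v$, has **load** $t\in\mathbb R$ if
$$\min\{Q_G(x): x_v=\xi\}=(\lambda-t)\,\xi^2\qquad\text{for every }\xi\in\mathbb R .$$
Let $L$ be the set of numbers that occur as loads of rooted 3-colorable graphs.

Suppose that $G$ has load $t>\lambda$. Then $Q_G$ takes a negative value, while $Q_G(x)\ge(\lambda-t)x_v^2\ge(\lambda-t)\|x\|^2$ for all $x$. Hence
$$-t\le\lambda_1(G)<-\lambda. \tag{1}$$
So it suffices to show that $L$ meets $(\lambda,\lambda+\varepsilon)$.

**Lemma 2.** *We have $0\in L$. Moreover, for $s,t\in L$:*

- (a) $s+t\in L$;
- (b) $1/(\lambda-t)\in L$ *if* $t<\lambda$;
- (c) $2/(\lambda+1-t)\in L$ *if* $t<\lambda-1$.

*Proof.* A single vertex has load $0$. Each construction below preserves 3-colorability. In each, $\xi$ denotes the value of $x$ at the new root.

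(a) Take disjoint graphs $G_1,G_2$ with loads $s,t$, and identify their roots. The new form is $Q_{G_1}+Q_{G_2}-\lambda\xi^2$, and its minimum is $(\lambda-s-t)\xi^2$.

(b) Join a new root to the root of a graph with load $t$. Let $\eta$ be the value at the old root. Minimizing over all other vertices leaves
$$\lambda\xi^2+2\xi\eta+(\lambda-t)\eta^2 .$$
The minimum over $\eta$ is $\bigl(\lambda-\frac1{\lambda-t}\bigr)\xi^2$.

(c) Take two disjoint copies of a graph with load $t$, and form a triangle on their two roots and a new root. Let $\eta_1,\eta_2$ be the values at the old roots, and put $\sigma=\eta_1+\eta_2$. Minimizing over all other vertices leaves
$$
\lambda\xi^2+2\xi\sigma+2\eta_1\eta_2+(\lambda-t)(\eta_1^2+\eta_2^2)
=\lambda\xi^2+2\xi\sigma+\frac{\lambda+1-t}{2}\,\sigma^2+\frac{\lambda-1-t}{2}\,(\eta_1-\eta_2)^2 .
$$
The minimum has $\eta_1=\eta_2$ and equals $\bigl(\lambda-\frac2{\lambda+1-t}\bigr)\xi^2$. ∎

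The inverses of the maps in (b) and (c) are
$$\phi(p)=\lambda-\frac1p,\qquad \psi(p)=\lambda+1-\frac2p .$$
Both are increasing on $(0,\infty)$, and the fixed points of $\phi$ are $y$ and $1/y$.

Call a nonempty open interval a **gap** if it is disjoint from $L$. Gaps need not be maximal.

**Lemma 3.** *Let $J$ be a gap. Then:*

- (a) $J-s$ *is a gap for every* $s\in L$;
- (b) $\phi(J)$ *is a gap if* $J\subseteq(0,\infty)$;
- (c) $\psi(J)$ *is a gap if* $J\subseteq(0,1)$;
- (d) $y\notin J$.

*Proof.* We have $\phi(p)<\lambda$ for $p>0$, and $\psi(p)<\lambda-1$ for $0<p<1$. So (a)–(c) follow from the corresponding parts of Lemma 2 by contraposition.

For (d), note that $t\mapsto1/(\lambda-t)$ is a continuous increasing map of $[0,y]$ into itself, and its only fixed point there is $y$. The iterates of $0$ therefore converge to $y$, and they lie in $L$ by Lemma 2(b). ∎

## 3. Proof of Theorem 1

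By (1), it suffices to derive a contradiction from the assumption that $J_0=(\lambda,\lambda+\varepsilon)$ is a gap.

### Case 1: $\lambda^*\le\lambda\le2.06$

Put $z=3-\lambda$, so that $0.94\le z<1$. Since $\lambda<\frac34+\frac43$, we also have $y>\frac34$.

**There is a gap inside $(y,z)$.** By Lemma 2, the number
$$s=\frac1\lambda+\frac1{\lambda-1/\lambda}$$
lies in $L$. It is the load of our seed, a root with two pendant paths of lengths 1 and 2.

Put $u=y^{-2}$. Then $\lambda=y(u+1)=u^{1/2}+u^{-1/2}$, so the hypothesis $\lambda\ge\lambda^*$ says that $u\ge\rho$. Therefore
$$y(\lambda-s-y)=1-ys=1-\frac1{u+1}-\frac{u+1}{u^2+u+1}=\frac{u^3-u-1}{(u+1)(u^2+u+1)}\ge0 .$$
On the other hand, $s$ is a decreasing function of $\lambda$, so
$$s\ge\frac1{2.06}+\frac{2.06}{2.06^2-1}>0.485+0.635=1.12 .$$
Thus $y\le\lambda-s<0.94\le z$. By Lemma 3(a), $(J_0-s)\cap(y,z)$ is a gap.

**Every gap inside $(y,z)$ yields a longer one.** Let $c=2/(\lambda+1-y)$, so that $\psi(c)=y$. We have
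$$
z-\phi(c)=\frac{7-3\lambda-y}{2}=\frac{(4y-3)(1-y)}{2y}>0,
\qquad
z-\psi(z)=\frac{2(1-z)^2}{z}>0 .
$$
Let $J\subseteq(y,z)$ be a gap. Then $c\notin J$, since otherwise the gap $\psi(J)$ would contain $y$. So one of the following holds:

- $J\subseteq(y,c)$, and the gap $\phi(J)$ lies in $(y,\phi(c))\subseteq(y,z)$;
- $J\subseteq(c,z)$, and the gap $\psi(J)$ lies in $(y,\psi(z))\subseteq(y,z)$.

On $(y,z)$, both $\phi$ and $\psi$ have derivative at least $z^{-2}>1$. Repeating this step therefore produces arbitrarily long intervals inside $(y,z)$, a contradiction.

### Case 2: $\lambda>2.06$

Put $h=1/\lambda\in L$, and note that $h<y$. Since $\lambda>\lambda'$, we have $\lambda^2(\lambda^2-4)>1$, and so $1/y-y=\sqrt{\lambda^2-4}>h$. In this case, set
$$c=y+h,\qquad m=\frac{c+1/y}{2}=\frac{\lambda+h}{2}.$$
Then $y<c<m<1/y$. Also $\phi(c)<m$, because $c<2y$ gives
$$\frac1y-\phi(c)=\frac1c-y=\frac yc\Bigl(\frac1y-c\Bigr)>\frac12\Bigl(\frac1y-c\Bigr)=\frac1y-m .$$

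**There is an infinite sequence of gaps inside $(y,m)$.** Choose an integer $k\ge0$ with $\lambda-kh\in[y,c)$. Since $kh\in L$, the interval $(J_0-kh)\cap(y,m)$ is a gap. We start from it.

Let $J=(a,b)\subseteq(y,m)$ be a gap. Then $c\notin J$, since otherwise the gap $J-h$ would contain $y$. We obtain the next gap inside $(y,m)$ as follows:

- if $b\le c$, take $\phi(J)\subseteq(y,\phi(c))$;
- if $a\ge c$, take $J-h$.

The second move occurs infinitely often. Otherwise the right endpoints would eventually increase to a fixed point of $\phi$ in $(y,c]$, and there is none.

**A positive potential decreases without bound.** For $y\le a<b\le m$, define
$$\kappa(a,b)=\frac{b(\lambda-a)-1}{b-a}.$$
This is positive, since $b(\lambda-a)-1>a(\lambda-a)-1=(a-y)(1/y-a)\ge0$.

The first move does not change $\kappa$, because
$$\phi(b)\bigl(\lambda-\phi(a)\bigr)-1=\frac{b(\lambda-a)-1}{ab},\qquad \phi(b)-\phi(a)=\frac{b-a}{ab}.$$
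The second move lowers $\kappa$ by at least $h$, because $\lambda+h=2m\ge2b$ gives
$$\kappa(a,b)-\kappa(a-h,b-h)=h\cdot\frac{\lambda+h-a-b}{b-a}\ge h .$$
So $\kappa$ eventually becomes negative, a contradiction. This completes the proof of Theorem 1. ∎

## 4. Consequences

**The graphs obtained.** Let $L_0\subseteq L$ be the set of loads generated from a single vertex by constructions (b) and (c) of Lemma 2 alone. Lemma 3(b)–(d) holds for $L_0$ with the same proof, so the stretching argument of Case 1 shows that $L_0$ is dense in $(y,z)$. Hence $s+t\in(\lambda,\lambda+\varepsilon)$ for some $t\in L_0$. For $\lambda^*\le\lambda\le2.06$, we may therefore take $G$ to be the seed glued to a graph built by (b) and (c). Every block of this graph is an edge or a triangle, and its maximum degree is at most 4.

Case 2 needs only $\lambda>\lambda'$. It never uses (c), and it uses (a) only to attach leaves to the root. It therefore applies unchanged to the loads of caterpillars rooted at an end of the spine, which reproves Shearer's theorem.

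**Forbidden subgraphs.** For completeness, we recall how the application in [6] follows. A signed graph is *$p$-colorable* if its vertices can be colored with $p$ colors so that positive edges join different colors and negative edges join equal colors.

**Corollary 4** ([6]). *Let $p\ge3$ and $\lambda\in\mathbb R$. Within the class of $p$-colorable signed graphs, those with smallest eigenvalue at least $-\lambda$ are characterized by finitely many forbidden induced subgraphs if and only if $\lambda<\lambda^*$.*

*Proof.* Let $\lambda\ge\lambda^*$, and suppose that $\mathcal F$ is such a finite family of $p$-colorable signed graphs. There is an $\varepsilon>0$ with $\lambda_1(F)<-\lambda-\varepsilon$ for all $F\in\mathcal F$. Take $G$ from Theorem 1, with all edges positive. By interlacing, $G$ has no induced subgraph in $\mathcal F$. Yet $\lambda_1(G)<-\lambda$, a contradiction.

The other direction does not involve Theorem 1. As in [6], it is immediate from [5, Theorem 1.5], which states that for $\lambda<\lambda^*$ such a finite family exists within the class of all signed graphs. Keep the $p$-colorable members of that family. ∎
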